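\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short proof of the oracle inequality\\
for smooth low rank kernels on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_\ast$ be a symmetric kernel on the vertex set of a weighted graph,
observed with bounded noise at $n$ random pairs of vertices. Koltchinskii and
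Rangel proved a sharp oracle inequality for the least squares estimator of
$S_\ast$ penalized by the nuclear norm and by a squared Sobolev norm. We give a
short, self-contained proof. It uses no localization or peeling, and it replaces
Talagrand's concentration inequality, symmetrization and contraction by one
elementary comparison, proved for a single observation and extended by
induction. The resulting bound is slightly stronger: its constants are explicit,
it has no iterated logarithm, and it needs no assumption on the spectrum of the
graph.
\end{abstract}

\section{Introduction}\label{intro}

We consider the estimation of a symmetric kernel $S_\ast:V\times V\to\RR$ on the
vertex set $V$ of a weighted graph with $m$ vertices. The data
$Z_j=(X_j,X_j',Y_j)$, $j=1,\dots,n$, are independent copies of $Z=(X,X',Y)$.
The vertices $X,X'$ are independent with uniform distribution $\Pi$, and
\[
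\EE(Y\mid X,X')=S_\ast(X,X'),\qquad |Y|\le a\quad\text{a.s.}
\]
One hopes to estimate $S_\ast$ well when it is close to a kernel that has small
rank and is smooth on the graph. Smoothness is measured by a nonnegatively
definite symmetric matrix $W$, typically a power of the graph Laplacian. In this
paper $W$ can be any such matrix. Its eigenvalues are
$0\le\lambda_1\le\dots\le\lambda_m$, with orthonormal eigenvectors
$\phi_1,\dots,\phi_m$.

Our notation is mostly that of \cite{KR}. Kernels are identified with
$m\times m$ matrices. For a matrix $M$, symmetric or not, $\|M\|_1$, $\|M\|_2$
and $\|M\|$ are its nuclear, Hilbert--Schmidt and operator norms, and
$\langle\cdot,\cdot\rangle$ is the Hilbert--Schmidt inner product. We abbreviate
$L_2(\Pi^2)$ to $L_2$, so that $\|M\|_{L_2}=m^{-1}\|M\|_2$. The range of a
symmetric kernel $S$ is denoted by $L$, and $P_L$ is the orthogonal projector
onto it. With $\{e_v\}$ the canonical basis of $\RR^V$, put
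$E_{u,v}:=\frac12(e_u\otimes e_v+e_v\otimes e_u)$; then
$\langle E_{u,v},S\rangle=S(u,v)$. Finally, $P$ is the law of $Z$, $P_n$ is the
empirical distribution of the sample, and $Pf:=\int f\,dP$.

Let $\DD$ be a nonempty closed convex set of symmetric kernels whose entries are
bounded by $a$ in absolute value. For $\eps>0$ and $\bar\eps\ge0$, the estimator
of interest is any measurable choice of
\begin{equation}\label{estimator}
\hat S\in\argmin_{S\in\DD}\Biggl[\frac1n\sum_{j=1}^n
\bigl(Y_j-S(X_j,X_j')\bigr)^2+\eps\|S\|_1
+\bar\eps\|W^{1/2}S\|_{L_2}^2\Biggr].
\end{equation}

Sharp low rank oracle inequalities, that is, those with constant one in front of
the approximation error, were obtained by Koltchinskii, Lounici and Tsybakov
\cite{KLT} for a linearized least squares method. Klopp \cite{Klopp} bounded the
error of the usual matrix LASSO, and a Sobolev penalty was added to the
linearized method in \cite{KRsim}. For the estimator (\ref{estimator}) itself,
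Koltchinskii and Rangel \cite[Theorem 6]{KR} proved a sharp oracle inequality in
which the rank is replaced by a coherence function. This is the theorem that we
reprove; it is Corollary \ref{cor} below. The minimax lower bounds and the
nonconvex estimators of \cite{KR} are not discussed here.

The proof in \cite{KR} localizes an empirical process in three norms at once.
Its expectation is bounded by symmetrization, contraction, the noncommutative
Bernstein inequality and a weighted second moment estimate for the projected
noise. Talagrand's inequality is then applied at each point of a
three-dimensional dyadic grid, and values outside the grid are handled
separately. Koltchinskii \cite{Kol} uses a similar scheme for general losses
when $\bar\eps=0$.

Two observations shorten the argument. First, the matrix $W$ is not needed in
the probabilistic part. A bound on the empirical process in terms of the nuclear
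and $L_2$-norms is enough, and smoothness then enters through one application of
H\"older's inequality (Section \ref{sectoracle}). Second, if these two norms are
subtracted inside the supremum, its exponential moment can be bounded directly,
one observation at a time (Section \ref{sectexp}). Apart from textbook facts on
convexity and matrix norms, the only result we quote is the Golden--Thompson
inequality.

Several ingredients are borrowed. Starting from the first order optimality
condition follows \cite{KLT,KR}, and the splitting of the nuclear norm goes back
to Recht, Fazel and Parrilo \cite{RFP}. The matrix Laplace transform bound is
the method of Ahlswede and Winter \cite{AW}. Replacing localization by a
negative quadratic term is the offset method of Liang, Rakhlin and Sridharan
\cite{LRS}. The work closest to Section \ref{sectexp} is that of Kanade,
Rebeschini and Va\v{s}kevi\v{c}ius \cite{KRV}, who bound Laplace transforms of
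offset processes by means of an exponential Efron--Stein inequality; Gr\"unwald
and Mehta \cite{GM} obtain a related bound from Talagrand's inequality. Our
Proposition \ref{compare} is an analogue for bounded variables of the Gaussian
inequality
$\log\EE\exp\sup_s(G_s-\frac12\EE G_s^2)\le\EE\sup_sG_s$ of McMullen and Vitale;
see \cite{Vitale,Mourtada}. The induction in its proof is in the spirit of the
infimum convolution inequalities of Maurey \cite{Maurey} and Samson
\cite{Samson}, and of the usual proof of the contraction principle \cite{LT}.
Bounds of this type are therefore not new in themselves; the point here is the
direct proof.

\section{Least squares with two convex penalties: An oracle inequality}
\label{sectoracle}

In this section, we state the oracle inequality and reduce it to a single
probabilistic lemma. For a symmetric kernel $S$, define
\[
\cE(S):=\|S-S_\ast\|_{L_2}^2+\bar\eps\|W^{1/2}S\|_{L_2}^2
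\]
and
\[
r(S;\bar\eps):=\tr\bigl(P_L(I+\bar\eps W)^{-1}\bigr)
=\sum_{k=1}^m\frac{\|P_L\phi_k\|^2}{1+\bar\eps\lambda_k}.
\]
The second quantity is an \emph{effective rank}, similar to the effective
dimension in kernel ridge regression \cite{Zhang}. It never exceeds $\rank(S)$,
and it equals $\rank(S)$ when $\bar\eps=0$. Assume throughout that
\begin{equation}\label{condeps}
\eps\ge576\,a\biggl(\sqrt{\frac{\log(2m)}{nm}}\vee\frac{\log(2m)}{n}\biggr).
\end{equation}

\begin{theorem}\label{main}
For all $\bar\eps\ge0$ and $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{mainbound}
\cE(\hat S)\le\inf_{S\in\DD}\bigl[\cE(S)+8m^2\eps^2r(S;\bar\eps)\bigr]
+\frac{64a^2(t+1)}{n}.
\end{equation}
\end{theorem}

To recover the formulation of \cite{KR}, we recall its definitions. The spectral
function of $W$ and the coherence function of $S$ are
\[
F(\lambda):=\operatorname{card}\{k:\lambda_k\le\lambda\},\qquad
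\varphi(S;\lambda):=\sum_{\lambda_k\le\lambda}\|P_L\phi_k\|^2 .
\]
Fix a nondecreasing majorant $\bar F$ of $F$, equal to $m$ for
$\lambda\ge\lambda_m$, such that $\bar F(\lambda)/\lambda$ is nonincreasing and,
for some $\gamma\in(0,1)$,
\begin{equation}\label{condF}
\int_\lambda^\infty\frac{\bar F(s)}{s^2}\,ds\le
\frac1\gamma\frac{\bar F(\lambda)}{\lambda},\qquad\lambda>0.
\end{equation}
In particular, $\bar F>0$ on $(0,\infty)$. Let $\bar\varphi(S;\cdot)$ be the
smallest nondecreasing majorant of $\varphi(S;\cdot)$ whose ratio to $\bar F$ is
nonincreasing, with $\bar\varphi(S;\infty):=\rank(S)$. Let $\lambda_{k_0}$ be
the smallest positive eigenvalue of $W$. For
$\tilde\lambda\in(0,\lambda_{k_0}]$, put
\[
t_{n,m}:=t+3\log\Bigl(2\log_2n+\frac12\log_2\frac{\lambda_m}{\tilde\lambda}
+2\Bigr).
\]

\begin{corollary}[Theorem 6 of \cite{KR}]\label{cor}
Let $C:=64/\gamma$. For all $t>0$ and $\bar\eps\in[0,\tilde\lambda^{-1}]$, with
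probability at least $1-e^{-t}$,
\[
\|\hat S-S_\ast\|_{L_2}^2\le\inf_{S\in\DD}\Bigl[\|S-S_\ast\|_{L_2}^2
+Cm^2\eps^2\bar\varphi(S;\bar\eps^{-1})+\bar\eps\|W^{1/2}S\|_{L_2}^2\Bigr]
+C\frac{a^2t_{n,m}}{n}.
\]
\end{corollary}

\begin{proof}
Since $t_{n,m}\ge t+3\log2\ge t+1$, it suffices to check that
$r(S;\bar\eps)\le\gamma^{-1}\bar\varphi(S;\bar\eps^{-1})$. This is clear for
$\bar\eps=0$. Otherwise, let $\lambda:=\bar\eps^{-1}$. We have
$(1+\bar\eps\lambda_k)^{-1}\le\lambda\int_{\lambda\vee\lambda_k}^\infty
s^{-2}\,ds$. Multiplying by $\|P_L\phi_k\|^2$ and summing over $k$ gives
\[
r(S;\bar\eps)\le\lambda\int_\lambda^\infty\frac{\varphi(S;s)}{s^2}\,ds
\le\lambda\frac{\bar\varphi(S;\lambda)}{\bar F(\lambda)}
\int_\lambda^\infty\frac{\bar F(s)}{s^2}\,ds
\le\frac{\bar\varphi(S;\lambda)}{\gamma},
\]
by the monotonicity of $\bar\varphi/\bar F$ and (\ref{condF}).
\end{proof}

\begin{remarks}
(1) In \cite{KR} it is also assumed that $\lambda_{k+1}\le c\lambda_k$ for
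$k\ge k_0$, and both $C$ and the constant in (\ref{condeps}) may depend on $c$
and $\gamma$. That assumption is not used here. No attempt has been made to
optimize the numerical constants.

(2) Theorem \ref{main} places no upper bound on $\bar\eps$, has $t+1$ in place
of $t_{n,m}$, and controls the Sobolev norm of $\hat S$ along with its error. As
in \cite{KR}, $S_\ast$ need not belong to $\DD$, and $\eps$ does not depend on
the confidence level.
\end{remarks}

\begin{example}
Let $\lambda_k\asymp k^{2\beta}$ with $\beta>1/2$. Suppose that $S_\ast\in\DD$
has rank $r\ge1$, that $\|W^{1/2}S_\ast\|_{L_2}\le\rho$, and that its range $L$
satisfies the low coherence condition $\|P_L\phi_k\|^2\le\nu r/m$ for all $k$.
Then $r(S_\ast;\bar\eps)\lesssim\nu rm^{-1}\bar\eps^{-1/(2\beta)}$. If
$n\ge m\log(2m)$ and (\ref{condeps}) is an equality, the choice
$\bar\eps=(a^2\nu r\log(2m)/(n\rho^2))^{2\beta/(2\beta+1)}$ gives the rate found
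in \cite{KR}: with probability at least $1-e^{-t}$,
\[
\|\hat S-S_\ast\|_{L_2}^2\lesssim
\biggl(\frac{a^2\rho^{1/\beta}\nu r\log(2m)}{n}\biggr)^{2\beta/(2\beta+1)}
+\frac{a^2(t+1)}{n}.
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing $Y$, $\eps$ and all the kernels by $a$, we may take $a=1$. It is enough
to prove the bound for a fixed $S\in\DD$. Indeed, the expression under the
infimum in (\ref{mainbound}) is nonrandom, and along a sequence on which it
decreases to the infimum, the exceptional events increase.

Fix $S\in\DD$ and, for $A\in\DD$, define
\[
f_A(u,v,y):=\bigl(y-A(u,v)\bigr)\bigl(A(u,v)-S(u,v)\bigr).
\]
The following lemma, which involves neither $W$ nor the rank of $S$, is proved
in Section \ref{sectexp}.

\begin{lemma}\label{stoch}
With probability at least $1-e^{-t}$, for all $A\in\DD$,
\[
2(P_n-P)f_A\le\eps\|A-S\|_1+\frac12\|A-S\|_{L_2}^2+\frac{64(t+1)}{n}.
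\]
\end{lemma}

The rest of the argument is deterministic. Put $H:=\hat S-S$,
$B:=I+\bar\eps W$ and
\[
Q:=\|H\|_{L_2}^2+\bar\eps\|W^{1/2}H\|_{L_2}^2=m^{-2}\|B^{1/2}H\|_2^2 .
\]
For $0<s\le1$, the kernel $\hat S-sH$ lies in $\DD$, and its nuclear norm is at
most $\|\hat S\|_1+s(\|S\|_1-\|\hat S\|_1)$. Compare the values of the criterion
(\ref{estimator}) at $\hat S-sH$ and at $\hat S$, divide by $s$ and let
$s\to0$. This gives
\[
0\le2P_nf_{\hat S}+\eps\bigl(\|S\|_1-\|\hat S\|_1\bigr)
-2\bar\eps\langle W^{1/2}\hat S,W^{1/2}H\rangle_{L_2}.
\]
Since $Pf_{\hat S}=-\langle\hat S-S_\ast,H\rangle_{L_2}$, the identity
$2\langle x,x-y\rangle=\|x\|^2+\|x-y\|^2-\|y\|^2$, used twice, shows that
\[
2Pf_{\hat S}-2\bar\eps\langle W^{1/2}\hat S,W^{1/2}H\rangle_{L_2}
=\cE(S)-\cE(\hat S)-Q.
\]
Hence, on the event of Lemma \ref{stoch},
\begin{equation}\label{basic}
\cE(\hat S)+\frac Q2\le\cE(S)
+\eps\bigl(\|S\|_1+\|H\|_1-\|S+H\|_1\bigr)+\frac{64(t+1)}{n}.
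\end{equation}

Write $H=H_0+H_1$, where $H_0:=P_{L^\perp}HP_{L^\perp}$ and
$H_1:=P_LH+P_{L^\perp}HP_L$. As $H$ is symmetric, $\|H_1\|_1\le2\|P_LH\|_1$. The
symmetric matrices $S$ and $H_0$ have orthogonal ranges, so
$\|S+H_0\|_1=\|S\|_1+\|H_0\|_1$. By the triangle inequality,
\[
\|S+H\|_1\ge\|S\|_1+\|H_0\|_1-\|H_1\|_1\ge\|S\|_1+\|H\|_1-4\|P_LH\|_1 .
\]
H\"older's inequality $\|M_1M_2\|_1\le\|M_1\|_2\|M_2\|_2$ yields
\[
\|P_LH\|_1\le\|P_LB^{-1/2}\|_2\,\|B^{1/2}H\|_2=m\sqrt{r(S;\bar\eps)\,Q}.
\]
Thus the middle term on the right-hand side of (\ref{basic}) is at most
\[
4m\eps\sqrt{r(S;\bar\eps)\,Q}\le\frac Q2+8m^2\eps^2r(S;\bar\eps),
\]
and the theorem follows.
\end{proof}

\section{Exponential moments of penalized empirical processes}\label{sectexp}

In this section, we prove Lemma \ref{stoch}. It rests on the following
comparison, in which $Z,Z_1,\dots,Z_n$ may be i.i.d.\ with any law $P$ on any
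measurable space. Let $\sigma,\sigma_1,\dots,\sigma_n$ be independent Rademacher
signs, independent of these variables.

\begin{proposition}\label{compare}
Let $T$ be a finite set, and let $g_s,h_s$, $s\in T$, be bounded measurable
functions such that, pointwise,
\[
|g_s|\le\tfrac18,\qquad|g_s-g_{s'}|\le\tfrac18|h_s-h_{s'}|,\qquad s,s'\in T.
\]
Put $\psi_s:=g_s-Pg_s-Pg_s^2$. Then, for every $b\in\RR^T$,
\begin{equation}\label{comparebound}
\log\EE\exp\max_{s\in T}\Biggl[\sum_{j=1}^n\psi_s(Z_j)+b_s\Biggr]
\le\EE\max_{s\in T}\Biggl[\sum_{j=1}^n\sigma_jh_s(Z_j)+b_s\Biggr].
\end{equation}
\end{proposition}

\begin{proof}
First let $n=1$. Adding a constant to $b$, assume that $\max_sb_s=0$, and denote
by $0$ an index at which this maximum is attained. Let $M$ be the right-hand
side of (\ref{comparebound}), and define the functions
\[
U:=\max_s[\psi_s+b_s],\qquad
\Delta_\pm:=\max_s[\pm(h_s-h_0)+b_s],\qquad
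\Delta:=\Delta_+\vee\Delta_- .
\]
Taking $s=0$ shows that $\Delta_\pm\ge0$. Since $\EE\sigma h_0(Z)=0$,
\[
M=\tfrac12P(\Delta_++\Delta_-)\ge\tfrac12P\Delta .
\]
For every $s$ we have $8|g_s-g_0|\le|h_s-h_0|\le\Delta-b_s$ and
$|g_s^2-g_0^2|\le|g_s-g_0|$. Therefore
\[
\psi_s-\psi_0\le|g_s-g_0|+2P|g_s-g_0|\le\tfrac18(\Delta+2P\Delta-3b_s).
\]
Add $b_s\le0$ to both sides and maximize over $s$ to get
$0\le U-\psi_0\le\frac18(\Delta+2P\Delta)$. Also $U\le\frac14$, so the mean
value theorem gives $e^U\le e^{\psi_0}+\frac43(U-\psi_0)$. Finally,
$Pe^{\psi_0}\le1$, because $Pe^{g_0}\le1+Pg_0+Pg_0^2\le e^{Pg_0+Pg_0^2}$.
Altogether,
\[
Pe^U\le1+\tfrac43\cdot\tfrac38P\Delta\le1+M\le e^M,
\]
which is the claim for $n=1$.

For general $n$, let $\Lambda_k(b)$ be the left-hand side of
(\ref{comparebound}) with $k$ in place of $n$, so that
$\Lambda_0(b)=\max_sb_s$. Fix $k\ge1$. Write $\EE'$ for expectation over
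$Z_1,\dots,Z_{k-1}$ and $\EE''$ for expectation over $(Z_k,\sigma_k)$, and put
\[
G:=\max_s\Biggl[\sum_{j<k}\psi_s(Z_j)+\sigma_kh_s(Z_k)+b_s\Biggr],\qquad
\Gamma:=\log\EE'e^G=\Lambda_{k-1}\bigl(b+\sigma_kh(Z_k)\bigr),
\]
where $h=(h_s)_{s\in T}$. The case of one observation, applied to $Z_k$ with the
vector $b+\sum_{j<k}\psi(Z_j)$ held fixed, gives
$\Lambda_k(b)\le\log\EE'e^{\EE''G}$. By Jensen's inequality,
$\EE'e^{\EE''(G-\Gamma)}\le\EE''\EE'e^{G-\Gamma}=1$. Hence
\[
\Lambda_k(b)\le\EE''\Gamma=\EE\Lambda_{k-1}\bigl(b+\sigma_kh(Z_k)\bigr),
\qquad b\in\RR^T .
\]
Applying this for $k=n,n-1,\dots,1$ proves (\ref{comparebound}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{stoch}]
Recall that $a=1$. Put $\tau:=n\eps/64$ and, for $A\in\DD$,
\[
g_A:=\frac{f_A}{32},\qquad h_A(u,v,y):=(A-S)(u,v),\qquad
b_A:=-\tau\|A-S\|_1-\frac n{256}\|A-S\|_{L_2}^2 .
\]
For $y,s\in[-1,1]$, the function $x\mapsto(y-x)(x-s)$ is $4$-Lipschitz on
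$[-1,1]$, and its absolute value there is at most $2|x-s|\le4$. Thus $g_A,h_A$
satisfy the assumptions of Proposition \ref{compare}, and
$Pg_A^2\le\|A-S\|_{L_2}^2/256$. It follows that
\[
\xi:=\frac n{64}\sup_{A\in\DD}\Bigl[2(P_n-P)f_A-\eps\|A-S\|_1
-\frac12\|A-S\|_{L_2}^2\Bigr]
\le\sup_{A\in\DD}\Biggl[\sum_{j=1}^n\psi_A(Z_j)+b_A\Biggr].
\]
By Markov's inequality, the lemma will follow once we show that
$\log\EE e^\xi\le1$.

Let $\Sigma:=\sum_{j=1}^n\sigma_jE_{X_j,X_j'}$, so that
$\sum_j\sigma_jh_A(Z_j)=\langle\Sigma,A-S\rangle$. Apply Proposition
\ref{compare} to finite sets increasing to a dense subset of $\DD$. By
continuity in $A$ and monotone convergence,
\[
\log\EE e^\xi\le\EE\sup_{H}\Bigl[\langle\Sigma,H\rangle-\tau\|H\|_1
-\frac n{256m^2}\|H\|_2^2\Bigr],
\]
where we have enlarged the supremum to all symmetric matrices $H$. Let
$\mu_1,\dots,\mu_m$ be the eigenvalues of $\Sigma$. Truncating them at
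$\pm\tau$ gives $\Sigma=\Sigma'+\Sigma''$ with $\|\Sigma'\|\le\tau$ and
$\|\Sigma''\|_2^2=\sum_k(|\mu_k|-\tau)_+^2$. Then
$\langle\Sigma,H\rangle\le\tau\|H\|_1+\|\Sigma''\|_2\|H\|_2$, and maximizing
over $\|H\|_2$ yields
\begin{equation}\label{threshold}
\log\EE e^\xi\le\frac{64m^2}{n}\,\EE\sum_{k=1}^m(|\mu_k|-\tau)_+^2 .
\end{equation}

It remains to bound the last expectation. Put
$\theta:=1\wedge\sqrt{m\log(2m)/n}$. By this choice and (\ref{condeps}),
\[
n\theta^2/m\le\log(2m),\qquad\theta^{-2}\le2n,\qquad\theta\tau\ge9\log(2m).
\]
In the semidefinite order,
$E_{u,v}^2\preceq\frac12(e_u\otimes e_u+e_v\otimes e_v)$, and $\|E_{u,v}\|\le1$.
As $\cosh x\le1+x^2$ for $|x|\le1$,
\[
\EE e^{\theta\sigma E_{X,X'}}=\EE\cosh(\theta E_{X,X'})
\preceq I+\theta^2\EE E_{X,X'}^2\preceq(1+\theta^2/m)I .
\]
The Golden--Thompson inequality \cite[Section IX.3]{Bhatia} states that
$\tr e^{M_1+M_2}\le\tr(e^{M_1}e^{M_2})$ for symmetric matrices $M_1,M_2$. Using
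it to remove the independent summands of $\Sigma$ one by one, we get
\[
\EE\tr e^{-\theta\Sigma}=\EE\tr e^{\theta\Sigma}\le m(1+\theta^2/m)^n\le2m^2 .
\]
Since $x_+^2\le e^x$ for all real $x$,
\[
\EE\sum_{k=1}^m(|\mu_k|-\tau)_+^2
\le\theta^{-2}e^{-\theta\tau}\,
\EE\tr\bigl(e^{\theta\Sigma}+e^{-\theta\Sigma}\bigr)
\le2n\,(2m)^{-9}\,4m^2=\frac{n}{64m^7}.
\]
Together with (\ref{threshold}), this gives $\log\EE e^\xi\le m^{-5}\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
Ahlswede, R. and Winter, A. (2002). Strong converse for identification via
quantum channels. \emph{IEEE Trans. Inform. Theory} \textbf{48} 569--579.

\bibitem{Bhatia}
Bhatia, R. (1997). \emph{Matrix Analysis}. Springer, New York.

\bibitem{GM}
Gr\"unwald, P. D. and Mehta, N. A. (2019). A tight excess risk bound via a
unified PAC-Bayesian--Rademacher--Shtarkov--MDL complexity. In
\emph{Algorithmic Learning Theory. Proc. Mach. Learn. Res.} \textbf{98}.

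\bibitem{KRV}
Kanade, V., Rebeschini, P. and Va\v{s}kevi\v{c}ius, T. (2022). Exponential tail
local Rademacher complexity risk bounds without the Bernstein condition.
arXiv:2202.11461.

\bibitem{Klopp}
Klopp, O. (2014). Noisy low-rank matrix completion with general sampling
distribution. \emph{Bernoulli} \textbf{20} 282--303.

\bibitem{Kol}
Koltchinskii, V. (2012). Sharp oracle inequalities in low rank estimation.
arXiv:1210.1144.

\bibitem{KLT}
Koltchinskii, V., Lounici, K. and Tsybakov, A. B. (2011). Nuclear-norm
penalization and optimal rates for noisy low-rank matrix completion.
\emph{Ann. Statist.} \textbf{39} 2302--2329.

\bibitem{KRsim}
Koltchinskii, V. and Rangel, P. (2012). Low rank estimation of similarities on
graphs. arXiv:1205.1868.

\bibitem{KR}
Koltchinskii, V. and Rangel, P. (2013). Low rank estimation of smooth kernels on
graphs. \emph{Ann. Statist.} \textbf{41} 604--640. arXiv:1207.4819.

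\bibitem{LT}
Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}.
Springer, Berlin.

\bibitem{LRS}
Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss:
Localization through offset Rademacher complexity. arXiv:1502.06134.

\bibitem{Maurey}
Maurey, B. (1991). Some deviation inequalities. \emph{Geom. Funct. Anal.}
\textbf{1} 188--197.

\bibitem{Mourtada}
Mourtada, J. (2023). Universal coding, intrinsic volumes, and metric complexity.
arXiv:2303.07279.

\bibitem{RFP}
Recht, B., Fazel, M. and Parrilo, P. A. (2010). Guaranteed minimum-rank
solutions of linear matrix equations via nuclear norm minimization.
\emph{SIAM Rev.} \textbf{52} 471--501.

\bibitem{Samson}
Samson, P.-M. (2007). Infimum-convolution description of concentration
properties of product probability measures, with applications.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{43} 321--338.

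\bibitem{Vitale}
Vitale, R. A. (1996). The Wills functional and Gaussian processes.
\emph{Ann. Probab.} \textbf{24} 2172--2178.

\bibitem{Zhang}
Zhang, T. (2005). Learning bounds for kernel regression using effective data
dimensionality. \emph{Neural Comput.} \textbf{17} 2077--2098.

\end{thebibliography}
\end{document}
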